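\documentclass[oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{emptyremark}[theorem]{}

\title{On a Question of Keil}
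\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A/\Q$ be an abelian variety with finite Shafarevich-Tate group, and let $k(A)$ be the square-free part of the order of this group. Keil asked whether $k(A)$ takes only finitely many values on non-simple abelian surfaces over $\Q$. We prove that it is always one of $1,2,3,5,6,7,10,13,14,26$. The first nine values are known to occur. For a variety of any dimension that is isogenous to a product of elliptic curves, we show that a prime $p\neq 2,3,5,7,13$ can divide $k(A)$ only if three non-isogenous factors have the same $p$-torsion. Conversely, under hypotheses on their reduction, three such curves give rise to threefolds with $k(A)=p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A/\Q$ be an abelian variety with dual $A^\vee/\Q$, and assume that $L(A,1)\neq 0$. The formula of Birch and Swinnerton-Dyer reads
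$$\frac{L(A,1)}{\Omega(A)}=\frac{|\Sha(A/\Q)|\cdot\prod_\ell c_\ell(A)}{|A(\Q)|\cdot|A^\vee(\Q)|}.$$
Agashe \cite{aga} examined two features of this formula: the cancellation of its denominator, and the extent to which it is a square. The first led him to a divisibility conjecture for quadratic twists of elliptic curves, which Melistas proved in \cite{mel}. A proof of the whole formula for elliptic curves over $\Q$ has since been announced in \cite{oaibsd}. By isogeny invariance, it extends to every $A/\Q$ as above that is isogenous to a product of elliptic curves. For these varieties the second feature then becomes a question about $\Sha(A/\Q)$ itself, and that question is the subject of this paper.

When $\Sha(A/\Q)$ is finite, write $|\Sha(A/\Q)|=k(A)\,m^2$ with $k(A)$ square-free. Cassels \cite{cas} showed that $k(A)=1$ for elliptic curves. For principally polarized varieties $k(A)$ is $1$ or $2$, and Poonen and Stoll \cite{ps} showed that both values occur. Stein \cite{stein} found examples in which $k(A)$ has odd prime factors, and Konstantinou \cite{kon} proved Stein's conjecture that every square-free value occurs when the dimension is unrestricted.

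Much less is known in a fixed dimension. Keil \cite{keil,keilthesis} constructed non-simple abelian surfaces over $\Q$ with $k(A)=1,2,3,5,6,7,10,13$ and $14$. He proved in \cite{keilthesis} that there are no other values for quotients of a product of two elliptic curves by a \emph{cyclic} subgroup. For arbitrary subgroups he left the following question open.

\begin{question}\label{keilquestion}
Does $k(A)$ take only finitely many values as $A/\Q$ ranges over the non-simple abelian surfaces with finite Shafarevich-Tate group?
\end{question}

The difficulty is that two elliptic curves with isomorphic $p$-torsion can be glued along it, and no bound for such primes $p$ is known for non-isogenous curves. The existence of a bound is the Frey-Mazur conjecture. Theorem \ref{maintheorem} answers Question \ref{keilquestion} without this conjecture (see Corollary \ref{corollarykeil}), and it does not require $\Sha(A/\Q)$ to be finite.

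Let $\Sha_p(A)$ be the quotient of $\Sha(A/\Q)[p^\infty]$ by its maximal divisible subgroup. This is a finite group. We call $p$ \emph{exceptional} for $A$ if $\Sha_p(A)$ is not of the form $M\times M$. Every prime factor of $k(A)$ is exceptional. All isogenies below are defined over $\Q$.

\begin{theorem}\label{maintheorem}
Let $A/\Q$ be isogenous to $E_1^{a_1}\times\dots\times E_n^{a_n}$, where $E_1,\dots,E_n$ are pairwise non-isogenous elliptic curves over $\Q$.
\begin{enumerate}[label=(\roman*)]
\item If $p\notin\{2,3,5,7,13\}$ is exceptional for $A$, then three of the Galois modules $E_1[p],\dots,E_n[p]$ are irreducible and isomorphic to one another.
\item If $n\leq 2$, then at most one odd prime is exceptional for $A$, and it is one of $3,5,7,13$. In particular, if $\Sha(A/\Q)$ is finite, then
$$k(A)\in\{1,2,3,5,6,7,10,13,14,26\}.$$
\end{enumerate}
\end{theorem}

The triples in Part $(i)$ cannot be removed by a better argument, since they do produce groups of non-square order.

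\begin{theorem}\label{converse}
Let $p\geq5$ be a prime. Let $E_1,E_2,E_3$ be elliptic curves over $\Q$ with good reduction at $p$, and suppose that the $E_i[p]$ are all isomorphic to one irreducible Galois module $M$. Assume that for each $i$ there is a prime $\ell_i$ at which $E_i$ has multiplicative reduction and the other two curves have good reduction. Embed $M$ diagonally and put $A=(E_1\times E_2\times E_3)/M$. Then for a positive proportion of square-free integers $d$, the quadratic twist $A^d$ has finite Shafarevich-Tate group and
$$|\Sha(A^d/\Q)|=p^3\prod_{i=1}^3|\Sha(E_i^d/\Q)|.$$
In particular, $k(A^d)=p$.
\end{theorem}

\begin{remark}
By Part $(i)$ of Theorem \ref{maintheorem}, the Frey-Mazur conjecture implies a bound for $k(A)$, independent of the dimension, on all varieties isogenous over $\Q$ to products of elliptic curves. By Theorem \ref{converse}, a bound in dimension three would already prove that conjecture for the triples considered there.
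\end{remark}

\begin{remark}
Together with Keil's examples, Part $(ii)$ of Theorem \ref{maintheorem} determines exactly the possible odd parts of $k(A)$ for non-simple surfaces. It falls short of a full classification, because we do not decide whether $26$ occurs. We also prove nothing about simple surfaces, or about the deeper open problem of whether infinitely many primes occur in Shafarevich-Tate groups of elliptic curves over $\Q$ (see \cite{bc}).

The proof of Theorem \ref{maintheorem} uses only published results. The proof of Theorem \ref{converse} uses one result from a recent preprint, stated in \ref{goldfeld}.
\end{remark}

In section \ref{section2} we decompose the Tate module of $A$ and show that gluing two curves along irreducible torsion never makes an odd prime exceptional. In section \ref{section3} we treat reducible torsion, prove Theorem \ref{maintheorem}, and answer Question \ref{keilquestion}. Section \ref{section4} contains the proof of Theorem \ref{converse}.

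\section{Restrictions on the Tate module}\label{section2}

Let $G=\mathrm{Gal}(\overline{\Q}/\Q)$. We write $T_pA$ for the Tate module of $A$ and put $V_pA=T_pA\otimes\Q_p$. We call a $G$-stable $\Z_p$-lattice $L$ \emph{symplectic} if there is a perfect, alternating, $G$-equivariant pairing $L\times L\to\Z_p(1)$. Direct sums of symplectic lattices are symplectic. If $E/\Q$ is an elliptic curve, then every stable lattice $L\subset V_pE$ is symplectic, because $\bigwedge^2L\cong\Z_p(1)$.

The next lemma is a standard consequence of theorems of Tate and Faltings.

\begin{lemma}\label{symplectic}
Let $A/\Q$ be an abelian variety and let $p$ be an odd prime. If $T_pA$ is symplectic, then $p$ is not exceptional for $A$.
\end{lemma}

\begin{proof}
The pairing defines a $G$-isomorphism $u:T_pA\to T_pA^\vee$. By Faltings' theorem \cite{fal}, $u\in\Hom(A,A^\vee)\otimes\Z_p$. Choose $f\in\Hom(A,A^\vee)$ with $f\equiv u\pmod p$, and put $\lambda=f+f^\vee$. If $b(x,y)$ is the bilinear form on $T_pA$ attached to $f$, then the form attached to $\lambda$ is $b(x,y)-b(y,x)$. Hence $\lambda\equiv 2u\pmod p$, and $\lambda$ is an isogeny of degree prime to $p$. It therefore induces an isomorphism $\Sha_p(A)\to\Sha_p(A^\vee)$.

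The Cassels-Tate pairing $\langle\ ,\ \rangle$ between $\Sha_p(A)$ and $\Sha_p(A^\vee)$ is perfect. The map $\lambda$ is attached to a line bundle defined over $\Q$, namely the pull-back of the Poincar\'e bundle by $(1,f)$. For such a map, Tate proved that $\langle x,\lambda x\rangle=0$ for all $x\in\Sha(A/\Q)$ (see \cite{tate} and \cite{ps}). Thus $\Sha_p(A)$ has a non-degenerate alternating pairing, and so it is of the form $M\times M$.
\end{proof}

\begin{lemma}\label{blocks}
Let $p$ be any prime, and let $V'$ and $V''$ be $p$-adic representations of $G$ whose reductions modulo $p$ have no common Jordan-H\"older factor. Then every stable lattice $L\subset V'\oplus V''$ equals $(L\cap V')\oplus(L\cap V'')$.
\end{lemma}

\begin{proof}
The finite $G$-module $L/\big((L\cap V')\oplus(L\cap V'')\big)$ is a quotient of the projection of $L$ to $V'$, and also of its projection to $V''$. So it has no Jordan-H\"older factor, and it is zero.
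\end{proof}

\begin{proposition}\label{oneclass}
Let $E/\Q$ be an elliptic curve and let $p$ be odd. Then every stable lattice $L\subset(V_pE)^a$ is symplectic.
\end{proposition}

\begin{proof}
Write $(V_pE)^a=V_pE\otimes W$, where $G$ acts trivially on $W=\Q_p^a$. Let $v^+,v^-$ be a basis of $V_pE$ on which a complex conjugation acts by $+1$ and $-1$. Since $p$ is odd, $L$ is the sum of its two eigenspaces. Hence
$$L=(v^+\otimes W^+)\oplus(v^-\otimes W^-)$$
for two lattices $W^\pm\subset W$. By the theory of elementary divisors, $W$ is a direct sum of lines $W_j$ such that $W^\pm=\bigoplus_j(W^\pm\cap W_j)$ for both signs. It follows that $L=\bigoplus_j\big(L\cap(V_pE\otimes W_j)\big)$. Each summand is a stable lattice in a copy of $V_pE$, so it is symplectic.
\end{proof}

We now pass to two curves. The lattices $L_m$ in the next proof are a $p$-adic form of the gluing construction of Frey and Kani \cite{fk}. Over $\Z_p$ the Weil pairings may be rescaled by units, so the gluing map need not be an anti-isometry. The decomposition of $L$ is an instance of Bass's theory of orders whose ideals have two generators \cite{bass}, but we prove it directly.

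\begin{proposition}\label{twoclasses}
Let $p$ be odd, and let $E_1/\Q$ and $E_2/\Q$ be elliptic curves such that $E_1[p]$ and $E_2[p]$ are irreducible. Then every stable lattice $L\subset(V_pE_1)^{a_1}\oplus(V_pE_2)^{a_2}$ is symplectic.
\end{proposition}

\begin{proof}
Put $T_i=T_pE_i$. Complex conjugation has distinct eigenvalues in $\F_p$ on $E_i[p]$, so $E_i[p]$ is absolutely irreducible. By Burnside's theorem and Nakayama's lemma, the map $\Z_p[G]\to\End_{\Z_p}(T_i)$ is surjective. Hence every stable lattice in $(V_pE_i)^{a_i}$ has the form $T_i\otimes N$, with $N$ a lattice in $\Q_p^{a_i}$.

Let $T_i\otimes N_i$ be the projection of $L$ to the $i$-th summand, let $T_i\otimes N_i'$ be its intersection with that summand, and put $Q_i=N_i/N_i'$. By Goursat's lemma, $L$ is the inverse image in $(T_1\otimes N_1)\oplus(T_2\otimes N_2)$ of the graph of a $G$-isomorphism
$$\theta:T_1\otimes Q_1\longrightarrow T_2\otimes Q_2.$$
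If $Q_1=Q_2=0$, then $L\cong T_1^{a_1}\oplus T_2^{a_2}$ and we are done. Otherwise, let $p^e$ be the common exponent of $Q_1$ and $Q_2$.

The annihilator of $T_i\otimes Q_i$ in $\Z_p[G]$ is the kernel of the surjection $\Z_p[G]\to\End(T_i/p^eT_i)$. Because of $\theta$, the two kernels are equal. Every automorphism of the $\Z/p^e\Z$-algebra $M_2(\Z/p^e\Z)$ is inner. We can therefore choose bases of $T_1$ and $T_2$ in which each element of $G$ acts by the same matrix modulo $p^e$. In these bases $\theta$ is an $M_2(\Z/p^e\Z)$-linear map $Q_1^2\to Q_2^2$. So it equals $\theta_0\oplus\theta_0$ for an isomorphism $\theta_0:Q_1\to Q_2$. We use $\theta_0$ to identify both groups with
$$Q=\bigoplus_{j=1}^s\Z/p^{m_j}\Z,\qquad 1\leq m_j\leq e.$$

Lift the $s$ standard generators of $Q$ to $N_i$. The lifts are linearly independent modulo $p$, so they extend to a basis of $N_i$. After subtracting combinations of the lifts, we may assume that the other basis vectors map to $0$ in $Q$. With these bases,
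$$L\cong T_1^{a_1-s}\oplus T_2^{a_2-s}\oplus\bigoplus_{j=1}^sL_{m_j},\qquad L_m=\{(x,y)\in T_1\oplus T_2: x\equiv y \bmod p^m\},$$
where $T_1$ and $T_2$ are both identified with $\Z_p^2$.

It remains to show that $L_m$ is symplectic. Consider the alternating form
$$B\big((x,y),(x',y')\big)=\frac{\det(y,y')-\det(x,x')}{p^m}.$$
The group $G$ multiplies both determinants by the cyclotomic character, so it does the same to $B$. Writing $y=x+p^mz$ identifies $L_m$ with the set of all $(x,z)\in\Z_p^2\oplus\Z_p^2$, and then
$$B=\det(x,z')+\det(z,x')+p^m\det(z,z').$$
This form is integral and is non-degenerate modulo $p$. Hence it is perfect.
\end{proof}

\begin{corollary}\label{alternative}
Let $A/\Q$ be as in Theorem \ref{maintheorem} and let $p$ be an odd exceptional prime for $A$. Then at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item For some $i\neq j$, the modules $E_i[p]$ and $E_j[p]$ are reducible and have isomorphic semisimplifications.
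\item Three of the modules $E_1[p],\dots,E_n[p]$ are irreducible and isomorphic to one another.
\end{enumerate}
\end{corollary}

\begin{proof}
All the $E_i[p]$ have dimension two and the same determinant. So two of them share a Jordan-H\"older factor if and only if their semisimplifications are isomorphic. Group the curves according to $E_i[p]^{\sss}$. By Lemma \ref{blocks}, $T_pA$ is a direct sum with one summand for each group. If both $(a)$ and $(b)$ fail, then each group consists of one curve, or of two curves with irreducible $p$-torsion. Propositions \ref{oneclass} and \ref{twoclasses} then show that $T_pA$ is symplectic, which contradicts Lemma \ref{symplectic}.
\end{proof}

\section{Elliptic curves over $\Q$ with a rational isogeny of odd degree}\label{section3}

In this section we study case $(a)$ of Corollary \ref{alternative} and prove Theorem \ref{maintheorem}.

\begin{emptyremark}\label{mazurkenku}
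We need the following parts of the classification of rational isogenies, which was completed by Mazur and Kenku (see \cite{maz}, \cite{kenku}, and the table of $j$-invariants in \cite{loz}).
\begin{enumerate}[label=(\arabic*)]
\item If an elliptic curve over $\Q$ has a cyclic isogeny of degree $N$, then $N\leq19$ or $N\in\{21,25,27,37,43,67,163\}$.
\item For each $N\in\{15,17,19,21,37,43,67,163\}$ there is a curve $C_N/\Q$ such that every elliptic curve over $\Q$ with a cyclic $N$-isogeny is isogenous to a quadratic twist of $C_N$. For $N=19,43,67,163$, the curve $C_N$ has complex multiplication by $\Q(\sqrt{-N})$.
\item Every elliptic curve over $\Q$ with an $11$-isogeny is isogenous to a quadratic twist of one of two curves. The first, $C_{11}$, has complex multiplication by $\Q(\sqrt{-11})$. The second has $j$-invariant $-11^2$, and we may take it to be
$$C_{11}':\ y^2+xy=x^3+x^2-2x-7,$$
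which has discriminant $-11^4$.
\end{enumerate}
We also recall that a curve over $\Q$ with complex multiplication by $\Q(\sqrt{-p})$ is isogenous to its twist by $-p$.
\end{emptyremark}

\begin{lemma}\label{selftwist}
Let $p$ be odd and let $E/\Q$ be an elliptic curve with $E[p]$ reducible. Let $d\neq1$ be a square-free integer such that $E^d[p]^{\sss}\cong E[p]^{\sss}$. Then $p\equiv3\pmod 4$ and $d=-p$.
\end{lemma}

\begin{proof}
Write $E[p]^{\sss}=\chi\oplus\omega\chi^{-1}$, where $\omega$ is the mod $p$ cyclotomic character, and let $\psi$ be the character of $\Q(\sqrt d)$. Since $\psi\chi\neq\chi$, we must have $\psi\chi=\omega\chi^{-1}$. Raising the equality $\psi=\omega\chi^{-2}$ to the power $(p-1)/2$ gives
$$\psi^{(p-1)/2}=\omega^{(p-1)/2}\neq1.$$
Therefore $(p-1)/2$ is odd and $\psi=\omega^{(p-1)/2}$. This is the character of $\Q(\sqrt{-p})$.
\end{proof}

\begin{proposition}\label{reducible}
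Let $E_1/\Q$ and $E_2/\Q$ be non-isogenous elliptic curves. There is at most one odd prime $p$ such that $E_1[p]$ is reducible and $E_1[p]^{\sss}\cong E_2[p]^{\sss}$. If it exists, then $p\in\{3,5,7,13\}$.
\end{proposition}

\begin{proof}
Let $p$ be such a prime. Both curves have a $p$-isogeny. By \ref{mazurkenku}, the second assertion follows once we exclude the two cases below.

\medskip
\underline{Case 1:} $p\in\{17,19,37,43,67,163\}$. Both curves are isogenous to twists of $C_p$, so $E_2$ is isogenous to $E_1^d$ for some square-free $d\neq1$. Lemma \ref{selftwist} excludes $p=17$ and $p=37$, and it gives $d=-p$ for the other four primes. For these primes $E_1$ has complex multiplication by $\Q(\sqrt{-p})$. Hence $E_1^d$ is isogenous to $E_1$, a contradiction.

\medskip
\underline{Case 2:} $p=11$. Let $\eta$ be the character of $\Q(\sqrt{-11})$, and consider the property
\begin{equation*}
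E[11]^{\sss}\otimes\eta\cong E[11]^{\sss}.\tag{$*$}
\end{equation*}
It is preserved by isogenies and by quadratic twists, and it holds for $C_{11}$. The curve $C_{11}'$ has good reduction at $2$, with exactly two points over $\F_2$. So a Frobenius element at $2$ has trace $1$ on $C_{11}'[11]$. As $\eta(2)=-1$, the property $(*)$ fails for $C_{11}'$.

By hypothesis, $(*)$ holds for both $E_1$ and $E_2$ or for neither. Hence they are isogenous to twists of the same one of the curves $C_{11}$, $C_{11}'$. As in Case 1, $E_2$ is then isogenous to $E_1^{-11}$. This means that $E_1$ satisfies $(*)$, so it is isogenous to a twist of $C_{11}$. But then $E_1^{-11}$ is isogenous to $E_1$, a contradiction.

\medskip
Finally, suppose that two distinct primes $p,q\in\{3,5,7,13\}$ have the stated property. Then both curves have a cyclic isogeny of degree $pq$. By \ref{mazurkenku}, $pq$ is $15$ or $21$, and $E_2$ is isogenous to $E_1^d$ for some square-free $d\neq1$. Lemma \ref{selftwist} gives both $d=-p$ and $d=-q$, which is impossible.
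\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Let $p$ be an odd exceptional prime. If $p\notin\{3,5,7,13\}$, then Proposition \ref{reducible} excludes case $(a)$ of Corollary \ref{alternative}, so case $(b)$ holds. This proves Part $(i)$.

If $n\leq2$, then case $(b)$ cannot hold. So $n=2$, and every odd exceptional prime satisfies $(a)$ for the pair $E_1,E_2$. Part $(ii)$ now follows from Proposition \ref{reducible}.
\end{proof}

We can now answer Question \ref{keilquestion}. We also record what an example with the one undecided value would require.

\begin{corollary}\label{corollarykeil}
Let $A/\Q$ be an abelian surface isogenous to $E_1\times E_2$, and assume that $\Sha(A/\Q)$ is finite. Then $k(A)\in\{1,2,3,5,6,7,10,13,14,26\}$. If $k(A)=26$, then $E_1$ and $E_2$ are non-isogenous curves with $13$-isogenies such that
$$E_1[13]^{\sss}\cong E_2[13]^{\sss}\qquad\text{and}\qquad E_1[2]\cong E_2[2].$$
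\end{corollary}

\begin{proof}
The first assertion is contained in Theorem \ref{maintheorem}. Assume that $k(A)=26$. Corollary \ref{alternative} with $p=13$ gives everything except the statement about $2$-torsion. There is no cyclic $26$-isogeny over $\Q$, so both $E_i[2]$ are irreducible. In particular, every stable lattice in $V_2E_i$ is homothetic to $T_2E_i$.

If $E_1[2]\not\cong E_2[2]$, then Lemma \ref{blocks} gives $T_2A\cong T_2(E_1\times E_2)$. By Faltings' theorem there is then an isogeny $A\to E_1\times E_2$ of odd degree. Hence $\Sha_2(A)\cong\Sha_2(E_1)\times\Sha_2(E_2)$, which has square order by \cite{cas}. This contradicts $k(A)=26$.
\end{proof}

\section{Triples of elliptic curves with isomorphic $p$-torsion}\label{section4}

In this section we prove Theorem \ref{converse}. The comparison of the local conditions of congruent curves is familiar from the theory of visibility \cite{cm}. The use of the isogeny formula to detect non-square orders follows \cite{keil}.

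\begin{emptyremark}\label{goldfeld}
We use the following results.
\begin{enumerate}[label=(\arabic*)]
\item Let $p$ be odd and let $M$ be a finite $\F_p[G]$-module with a perfect alternating equivariant pairing into $\mu_p$. If $(W_v)$ and $(W_v')$ are two self-dual Selmer structures on $M$, then the dimensions of their Selmer groups differ by $\sum_v\dim_{\F_p}W_v/(W_v\cap W_v')$ modulo $2$ (Theorem 1.4 of \cite{mr}).
\item For an elliptic curve $E/\Q$, the root number $w(E)$ is $1$ if and only if the corank of the $p^\infty$-Selmer group is even (Theorem 1.4 of \cite{dd}).
\item For an elliptic curve $E/\Q$, the square-free $d$ such that $E^d$ has analytic rank at least $2$ have density zero. This is part of Theorem 1.2 of the preprint \cite{oaigoldfeld}, which builds on work of A.~Smith.
\end{enumerate}
\end{emptyremark}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $S$ consist of $2$, $p$, and the primes of bad reduction of the three curves. The primes $\ell_1,\ell_2,\ell_3,p$ are distinct. For $\ell\in S$ we choose a class $\delta_\ell\in\Q_\ell^\times/\Q_\ell^{\times2}$ as follows.

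Put $\delta_p=1$. Let $\delta_{\ell_i}$ be the unramified class for which the twist of $E_i$ has split multiplicative reduction. For every other $\ell\in S$, choose $\delta_\ell$ so that none of the three twisted curves has split multiplicative reduction. This is possible because there are at least four classes and each curve rules out at most one.

Let $d$ be a square-free integer that lies in the class $\delta_\ell$ for all $\ell\in S$, and let $M^d$ be the twist of $M$ by $d$. For each place $v$, let $W_{i,v}\subset H^1(\Q_v,M^d)$ be the image of $E_i^d(\Q_v)/pE_i^d(\Q_v)$ under the Kummer map.

\begin{claim}\label{local}
If $v\notin\{\ell_1,\ell_2,\ell_3\}$, then $W_{1,v}=W_{2,v}=W_{3,v}$. If $v=\ell_i$, then $W_{j,v}$ is the unramified subgroup $H^1_{\ur}(\Q_v,M^d)$ for $j\neq i$, and $W_{i,v}\cap H^1_{\ur}(\Q_v,M^d)$ has index $p$ in each of these two groups.
\end{claim}

\begin{proof}
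For $v=\infty$ the cohomology group is zero. For $v=p$ the three curves have good reduction, and $W_{i,p}$ is the flat cohomology group of the finite flat model of $E_i^d[p]$ over $\Z_p$. Since $p>2$, this model is determined by $M^d$ (see \cite{ray}).

Let $v=\ell\neq p$. The groups $W_{i,\ell}$ and $H^1_{\ur}(\Q_\ell,M^d)$ both have order $|M^d(\Q_\ell)|$. A point of non-singular reduction becomes divisible by $p$ over $\Q_\ell^{\ur}$, so its Kummer class is unramified. If $E_i^d$ does not have split multiplicative reduction at $\ell$, then $c_\ell(E_i^d)\leq4<p$. In that case such points generate $E_i^d(\Q_\ell)/pE_i^d(\Q_\ell)$, and so $W_{i,\ell}=H^1_{\ur}(\Q_\ell,M^d)$. By the choice of $d$, this covers every pair $(i,\ell)$ with $\ell\neq\ell_i$.

At $\ell=\ell_i$, the curve $E_i^d$ is a Tate curve with some parameter $q$. The other two curves have good reduction, so $M^d$ is unramified and $p\mid\ord_\ell(q)$. The point defined by $x\in\Q_\ell^\times$ has unramified Kummer class if and only if it is divisible by $p$ in $(\Q_\ell^{\ur})^\times/q^\Z$, that is, if and only if $p\mid\ord_\ell(x)$. This condition defines a subgroup of index $p$ in $W_{i,\ell}$, and the claim follows.
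\end{proof}

\begin{claim}\label{nonvanishing}
A positive proportion of square-free integers $d$ lie in the classes $\delta_\ell$ and satisfy $L(E_i^d,1)\neq0$ for $i=1,2,3$.
\end{claim}

\begin{proof}
The three Weil pairings on $M^d$ agree up to scalars, so each $(W_{i,v})_v$ is self-dual for any one of them. By Claim \ref{local}, the structures for $i\neq j$ differ only at $\ell_i$ and $\ell_j$, and each of these primes contributes $1$ to the sum in \ref{goldfeld}(1). The three $p$-Selmer groups therefore have dimensions of the same parity.

The curves have no rational point of order $p$, and each $\Sha_p(E_i^d)$ has even $p$-rank. So these parities are those of the $p^\infty$-Selmer coranks. By \ref{goldfeld}(2), the three root numbers are equal.

For $\ell\notin S$, the local root number $w_\ell(E_1^d)$ is the Hilbert symbol $(-1,d)_\ell$. Since $w_\infty(E_1^d)=-1$, the product formula gives
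$$w(E_1^d)=-\,\mathrm{sgn}(d)\prod_{\ell\in S}w_\ell(E_1^d)\,(-1,d)_\ell.$$
The product over $S$ depends only on the $\delta_\ell$. Hence for one choice of the sign of $d$ all three root numbers are $1$. The square-free integers with this sign and with the classes $\delta_\ell$ have positive density. Applying \ref{goldfeld}(3) to the three curves proves the claim.
\end{proof}

Fix $d$ as in Claim \ref{nonvanishing}. Put $X=E_1^d\times E_2^d\times E_3^d$, and let $\phi:X\to A^d$ be the quotient map, whose kernel is $M^d$. By the theorem of Gross-Zagier and Kolyvagin \cite{gz,kol}, the groups $X(\Q)$ and $\Sha(X/\Q)$ are finite. The same then holds for every variety isogenous to $X$. None of these varieties has a rational point of order $p$, because $M^d$ is irreducible of dimension two. So the Selmer groups of $\phi$ and of its dual $\phi^\vee$ are the kernels of these isogenies on Shafarevich-Tate groups.

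Under the Cassels-Tate pairing, the cokernel of $\phi:\Sha(X/\Q)\to\Sha(A^d/\Q)$ is dual to the kernel of $\phi^\vee$. Together with Poitou-Tate duality (see section I.7 of \cite{milne}), this gives
\begin{equation*}
\frac{|\Sha(X/\Q)|}{|\Sha(A^d/\Q)|}=\frac{|\Sel^{(\phi)}(X/\Q)|}{|\Sel^{(\phi^\vee)}((A^d)^\vee/\Q)|}=\prod_v\frac{|W_v|}{|M^d(\Q_v)|},
\end{equation*}
where $W_v$ is the kernel of $H^1(\Q_v,M^d)\to H^1(\Q_v,X)$. As $M^d$ is embedded diagonally,
$$W_v=W_{1,v}\cap W_{2,v}\cap W_{3,v}.$$

The same formula for multiplication by $p$ on $E_1^d$ reads $1=\prod_v|W_{1,v}|/|M^d(\Q_v)|$. By Claim \ref{local}, the index $[W_{1,v}:W_v]$ is $p$ for $v=\ell_1,\ell_2,\ell_3$ and is $1$ at all other places. Dividing the two formulas gives $|\Sha(A^d/\Q)|=p^3|\Sha(X/\Q)|$. Finally, $|\Sha(X/\Q)|$ is a square by \cite{cas}, so $k(A^d)=p$.
\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{converse} can be met for $p=5$. Let $E/\Q$ have good reduction at $5$ and irreducible $5$-torsion. Rubin and Silverberg \cite{rs} constructed a family $E_t$ over an open subset of $\mathbb{P}^1_\Q$, with non-constant $j$-invariant, such that $E_0=E$ and $E_t[5]\cong E[5]$.

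Choose three primes $\ell_i>5$ of good reduction for $E$ that split completely in the field of definition of a pole of $j(E_t)$. By weak approximation, choose $t_i\in\Q$ close to such a pole at $\ell_i$, and close to $0$ at $5$ and at the other two primes. Then $E_{t_i}$ has good reduction at $5$ and at $\ell_j$ for $j\neq i$. At $\ell_i$ it has non-integral $j$-invariant and unramified $5$-torsion, so its reduction is multiplicative. Thus in dimension three, unlike dimension two, an odd prime $p$ can divide $k(A)$ although no elliptic factor of $A$ has a $p$-isogeny.
\end{remark}

\end{document}
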